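\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\step}[2]{\medskip\noindent(#1) \textit{#2.}}

\begin{document}

\title{\textbf{PURE PHASES OF THE MAGNETOSTRICTION MODEL}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the phases of the Shlosman--Zagrebnov model of magnetostriction. Above
the critical temperature the tempered Gibbs state is unique. At that temperature
there are exactly three periodic pure states, and below it all periodic pure
states are contracted and magnetized. In two dimensions there are no
non-periodic tempered states in a wide range around the transition, and none at
any temperature if the coupling is concave where it is strong.
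\end{abstract}

\section{Model and main theorem}

Some magnetic crystals shrink abruptly at the temperature where they become
magnetized. Shlosman and Zagrebnov \cite{SZ} found a short-range lattice model of
this effect. Using reflection positivity, they proved that at some temperature
$T_c$ an expanded state coexists with two contracted states of opposite
magnetization. They made three conjectures: that above $T_c$ all states are
expanded and unmagnetized, that below $T_c$ all states are contracted and the pure
ones are magnetized, and that the number of pure states at $T_c$ is three. The
closest later work is that of Biskup and Koteck\'y \cite[Sect.~4.5]{BK}. They showed
that every shift-ergodic state of finite mean energy resembles one of the states
of \cite{SZ}. As they point out, their method does not count the states. It also
does not apply to non-periodic ones.

Here we prove the first conjecture for all tempered Gibbs states and the other two
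for all periodic tempered states, in every dimension $d\geq2$. For $d=2$ we remove
periodicity from the third conjecture. We remove it from the second as well, with a
concavity assumption on the coupling that is needed only far below $T_c$.

Each site $s\in\Z^d$ carries a spin $\sigma_s=\pm1$, and each bond
$l=\langle st\rangle$ a length $r_l>0$, with Lebesgue a priori measure. Put
$\sigma_l=\sigma_s\sigma_t$, and write $l\sim l'$ for perpendicular bonds with a
common site. Every bond has $n=4(d-1)$ such neighbours. The Hamiltonian of
\cite{SZ} in zero field is
\begin{equation}\label{H}
H=-\sum_l J(r_l)\sigma_l+\mu\sum_l(r_l-R)^2+\lambda\sum_{\{l,l'\}:\,l\sim l'}(r_l-r_{l'})^2 .
\end{equation}
Fix any $\lambda,\mu>0$ and $A\geq a>\mu$. For $0<\rho<R$ put $\Theta=\ln(R/\rho)$
and $u=R^2/\Theta^2$. We assume that $J$ is measurable and
\begin{equation}\label{J}
\begin{gathered}
0\leq J\leq AR^2,\qquad J(r)\leq u\ \text{ for }r>\rho,\\
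\operatorname{mes}\{r\leq\rho:J(r)\geq aR^2\}\geq\rho/2 .
\end{gathered}
\end{equation}
This contains the class treated in \cite{SZ}, where $\lambda=\mu=1$, $a=2$,
$\rho=1/R$ and $A$ is close to $a$.

As in \cite{SZ}, a Gibbs state $\nu$ is \textbf{contracted} if
$\nu(r_l\leq\rho)\geq3/4$ for all $l$, and \textbf{expanded} if
$\nu(r_l\geq\rho+\varepsilon)\geq3/4$ for all $l$. It is \textbf{tempered} if
$\ln(1+r_l)/|l|\to0$ almost surely as $|l|\to\infty$. Put $a'=(a+\mu)/2$. We call
the inverse temperature $\beta$ \textbf{regular} if $\beta\rho^2\leq4/(\mu+2n\lambda)$,
or if the following holds:
\begin{itemize}
\item[(C)] $J$ is concave on a subinterval of $(0,\rho)$ that contains all $r<\rho$
with $J(r)\geq a'R^2$.
\end{itemize}
Under (C), for instance for the step function $J=aR^2\mathbf 1_{r\leq\rho}$, every
$\beta$ is regular.

\begin{theorem}
Let $d\geq2$. There is $\theta=\theta(d,\lambda,\mu,a,A)>0$ such that, if
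$0<\rho,\varepsilon\leq\theta R$ and $J$ satisfies \eqref{J}, then there is a
regular $\beta_c$, of order $\Theta/R^2$, with the following properties.
\begin{itemize}
\item For $\beta<\beta_c$ there is exactly one tempered Gibbs state. It is expanded
and has zero magnetization.

\item For $\beta=\beta_c$ the periodic tempered Gibbs states are the mixtures of
three extremal, translation-invariant states $\nu_0,\nu_+,\nu_-$. The state $\nu_0$
is expanded and $\nu_0(\sigma_s)=0$. The states $\nu_\pm$ are contracted and
$\nu_+(\sigma_s)=-\nu_-(\sigma_s)\geq3/4$.

\item For $\beta>\beta_c$ every periodic tempered Gibbs state is contracted. It is
a mixture of a periodic state with magnetization $\geq3/4$ at all sites and one with
magnetization $\leq-3/4$ at all sites. For regular $\beta$ these two states are
unique, extremal and translation invariant. For all $\beta>\beta_c$, an arbitrary
tempered Gibbs state has $\nu(r_l\leq\rho)\geq3/4$ for all but $O(L^{d-1})$ bonds
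of any cube of side $L$.

\item If $d=2$ and $\beta$ is regular, then every tempered Gibbs state is
translation invariant.
\end{itemize}
\end{theorem}

Thus for $d=2$, under (C), the three conjectures hold for all tempered states, and
the number of extremal ones is $1$, $3$, $2$ for $\beta<\beta_c$, $\beta=\beta_c$,
$\beta>\beta_c$. Without (C), with the parameters of \cite{SZ}, the same is true
for all $\beta\leq4R^2/9$, whereas $\beta_c$ is of order $R^{-2}\ln R$. Section
\ref{last} shows that neither temperedness nor $\lambda>0$ can be dropped.

For models with finitely many spin values at low temperature, uniqueness among all
Gibbs states is due to Lebowitz and Mazel \cite{LM}, and the absence of
non-periodic states in the plane to Dobrushin and Shlosman \cite{DS}. For the
planar Ising model the latter is the Aizenman--Higuchi theorem \cite{A,Hi}. These
results do not cover \eqref{H}. We borrow the comparison with the torus from
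\cite{BK}, and cluster swapping from Sheffield \cite{Sh}. Chessboard estimates in
infinite volume were used to classify periodic states by Hadas and Peled \cite{HP},
and together with cluster swapping by He \cite{He}. The final argument in the plane
is an entropy version of an idea of Bricmont, Lebowitz and Pfister \cite{BLP}.

Two questions about non-periodic states are not settled here.
\begin{itemize}
\item For $d=2$ and non-regular $\beta$ we expect the second conjecture to hold
for every tempered state, but we prove only the third item of the theorem.
\item For $d\geq3$ we expect Dobrushin interface states below $T_c$, so that
periodicity cannot be removed. We do not construct them.
\end{itemize}

\section{Basic estimates and the critical temperature}

The plan of the proof is to show that:
\begin{itemize}
\item every periodic state is a mixture of states dominated by one of the patterns
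$0,+,-$; the patterns that occur are called stable;
\item contours surrounded by a stable pattern obey a Peierls bound in every state,
periodic or not;
\item at regular $\beta$ each stable pattern carries a single state;
\item boundary conditions disturb the stable patterns only on a set of surface order.
\end{itemize}
The last property gives uniqueness above $T_c$, and translation invariance in the plane.

From now on \emph{state} means tempered Gibbs state. A \emph{variable} is a spin
or a length, and a \emph{term} is a summand of \eqref{H}. Every term lives in a
closed unit cube. The Gibbs distribution in a finite set $V$ of variables is
$\pi_V(\cdot|\omega)$, and $\nu_\T$ is the Gibbs distribution on a torus $\T$.
Constants $c,C>0$ depend only on $d,\lambda,\mu,a,A$. Constants $C_\beta$ may also
depend on $\beta,R,\rho,J$, but not on the state or the volume. The symbol
$o(\cdot)$ refers to $\theta\to0$, uniformly in $\beta$ and $J$. We put
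\[
b=\beta R^2,\quad B=b+\Theta,\quad R_\beta=\sqrt{B/\beta}\geq R,\quad
q_l=\frac{r_l}{R_\beta},\quad\kappa=\frac{2n\lambda}{\mu+2n\lambda}.
\]

\step{1}{Moments}
We need bounds of Ruelle's type \cite{Ru}. Let
$(\mathcal Pq)_l=\frac\kappa n\sum_{l'\sim l}q_{l'}$, $G=\sum_{k\geq0}\mathcal P^k$
and $\bar q=Gq\geq q$. The kernel $G$ is symmetric and decays exponentially.
Given all other variables, the density of $r_l$ on $(0,\infty)$ is proportional to
$e^{\beta J(r)\sigma_l}$ times the Gaussian density with variance
$1/(2\beta(\mu+n\lambda))$ and mean
\[
m_l=\frac{\mu R+\lambda\sum_{l'\sim l}r_{l'}}{\mu+n\lambda}\in
\bigl[cR,\ R_\beta(1+(\mathcal Pq)_l)\bigr].
\]
So $|r_l-m_l|>tR_\beta$ has conditional probability at most $4e^{2Ab-\mu Bt^2}$.
Hence $(r_l-m_l)/R_\beta$ is uniformly sub-Gaussian, and for $t\geq0$
\[
\E[e^{tq_l}\mid\text{other variables}]\leq\exp\{t(\mathcal Pq)_l+C(t+t^2)\}.
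\]
Take weights $t_l\geq0$ supported in $V$, and apply this bound to
$\exp\sum t_lq_l$ repeatedly, cycling through the bonds of $V$. Each application
removes the weight of a bond and passes the fraction $\kappa/n$ of it to each
neighbour. The total weight that ever reaches $l$ is at most $(Gt)_l$, and the
weight left in $V$ tends to zero. As $G$ is bounded on $\ell^1$ and $\ell^2$,
\begin{equation}\label{mgf}
\pi_V\bigl(e^{\sum t_lq_l}\big|\omega\bigr)\leq
\exp\Bigl\{C\sum_l(t_l+t_l^2)+\sum_{l\notin V}(Gt)_l\,q_l(\omega)\Bigr\}.
\end{equation}
For tempered $\omega$ the last sum vanishes as $V$ grows. Thus in every state, and
on tori, $\nu(e^{\sum t_lq_l})\leq e^{C\sum(t_l+t_l^2)}$. Replacing $t$ by $Gt$
gives the same bound for $\bar q$. Take $t_l=\sqrt{2c}\,|Z_l|$ for $l\in S$, with
independent standard Gaussians $Z_l$ and $c$ small, and average. We get the first of
the bounds
\begin{equation}\label{mom}
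\nu\Bigl(\exp c\sum_{l\in S}\bar q_l^{\,2}\Bigr)\leq e^{|S|},\qquad
\pi_V(q_l|\omega)\leq C+\bar q_l(\omega).
\end{equation}
The second follows from \eqref{mgf} by Jensen's inequality.

Local marginals are therefore mixtures of Gibbs distributions with tight boundary
conditions, and have uniformly integrable densities. Hence a sequence of states, or of
distributions on growing tori, with $\beta_k\to\beta$ has a subsequence
converging on bounded measurable local functions to a state at $\beta$.

\step{2}{Geometry}
Points of $\Z^d$ are \emph{adjacent} if their sup-distance is $1$. Connectedness
and clusters refer to this relation, and $\partial U$ is the set of points of $U$
adjacent to its complement. At most $C^k$ connected sets of size $k$ contain a
given point. If a set and its complement, in $\Z^d$ or in a cube, are both
connected, then the points of either one adjacent to the other form a connected
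set \cite{T}. The \emph{fill} of a finite connected set $\gamma$ is $\gamma$
together with the finite components of its complement. If $U$ is this fill, then
$\partial U$ is a connected subset of $\gamma$ and has fill $U$. The fills of
distinct clusters of a set are either nested, or disjoint and non-adjacent.

A random set $\mathcal N\subset\Z^d$ is \emph{sparse} if
$\mathbb P(S\subset\mathcal N)\leq\delta^{|S|}$ for all finite $S$, with
$\delta=o(1)$. A union of $k$ sparse sets, $k$ bounded, is sparse, with $k\cdot2\delta^{1/k}$
in place of $\delta$. By Peierls counting, the clusters of a sparse set are almost
surely finite. A given point lies in finitely many of their fills, and it lies in
some fill with probability at most $C\delta$. In particular, \emph{a connected set
covered by the fills lies in a single fill}.

Suppose that $\E\exp\sum_{x\in S}X_x\leq e^{C_0|S|}$ for all finite $S$. Then every
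random finite connected set $S$ containing a fixed point, however it depends on
the $X_x$, satisfies
\begin{equation}\label{animal}
\E\sum_{x\in S}X_x\leq(C_0+C)\,\E|S| .
\end{equation}
Indeed, summing over the possible $S$ gives
$\E\exp\{\sum_SX_x-(C_0+C)|S|\}\leq1$, and Jensen's inequality applies.

\step{3}{Chessboard estimate}
Put $I_\pm=(0,\rho]$, $I_0=(\rho,2R_\beta]$, $c_1=1/(4A+4)$ and $C_1=2/(a-\mu)$. A
unit cube has label $0$ if $b\leq C_1\Theta$ and all its lengths lie in $I_0$. It
has label $\pm$ if $b>c_1\Theta$, all its lengths lie in $I_\pm$ and all its spins
equal $\pm1$. Otherwise it is \emph{bad}. Note that all $\beta$ with
$b\leq C_1\Theta$ are regular. A bond with $r_l\leq\rho$ is \emph{strong} if
$J(r_l)\sigma_l\geq a'R^2$, and \emph{weak} otherwise. A cube is \emph{excited} if
it is bad or has a weak bond. We claim that, on tori of even side, for every set
$S$ of unit cubes
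\begin{equation}\label{chess}
\nu_\T(\text{all cubes of }S\text{ are excited})\leq e^{-cB|S|}.
\end{equation}

The measure $\nu_\T$ is reflection positive in planes through sites. We recall the
chessboard estimate \cite[Sect.~5]{B}. Tile $\T$ by cubes, an even number in each
direction. For an event in one tile, let $z^{\#\text{tiles}}$ be the probability
that its reflected copies occur in all tiles. Then $z$ is subadditive in the event,
and $k$ given copies occur with probability at most $z^k$.

So it suffices to bound $z$ for each excited pattern, where a pattern says which
bonds of the cube are strong, weak, in $I_0$, or longer than $2R_\beta$. Multiply
the a priori measure of each bond by $\sqrt\beta$, and put
\[
w=\sqrt\beta\int_0^\rho e^{\beta J(r)-\beta\mu(r-R)^2}dr,\qquad
\tfrac12\sqrt b\,e^{(a-\mu)b-\Theta}\leq w\leq e^{(A+1)b-\Theta}.
\]
Restrict to $\sigma\equiv1$, with either all lengths in $I_+$ or all lengths in
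$[R,R+\beta^{-1/2}]$. This shows that the partition function is at least
$[c\,e^{-C\beta\rho^2}\max(1,w)]^{d|\T|}$.

In the disseminated pattern, fix the spins and drop the gradient terms. A bond
with $r_l\leq\rho$ then contributes at most $w$, and any other bond at most
$Ce^{\beta u}$. In every excited pattern some bond of the cube contributes only
$Ce^{\beta u-cB}\max(1,w)$, as the following list shows.
\begin{itemize}
\item A bond longer than $2R_\beta$ contributes at most $Ce^{\beta u-\mu B/2}$.
\item If $b\leq c_1\Theta$, then $w\leq e^{-3\Theta/4}\leq e^{-cB}$.
\item If $b>c_1\Theta$, then $b\geq cB$, and a weak bond contributes at most
$2we^{-(a-a')b+o(b)}$.
\item If $b>c_1\Theta$ and the cube has lengths on both sides of $\rho$, then it
has $l\sim l'$ with $r_{l'}\leq\rho<r_l$. We keep this gradient term and its
images. Since $\frac\mu2(r-R)^2+\lambda(r-\rho)^2\geq cR^2$, the bond $l$
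contributes at most $Ce^{\beta u-cb}$.
\item If $b>C_1\Theta$, then $w\geq e^{cB}$. This handles the pattern with all
lengths in $I_0$.
\end{itemize}
Each bond of the cube has $2^{1-d}|\T|$ images. Hence
$z\leq Ce^{C\beta(u+\rho^2)-cB}$. As $\beta(u+\rho^2)=o(B)$, \eqref{chess} follows.

\step{4}{From the torus to Gibbs states}
Identify the variables $V$ of a half-open cube of side $L$ with those of the torus.
The relative entropy $\mathcal H(\pi_V(\cdot|\omega)\,|\,\nu_\T)$ is at most its
symmetrized version, which equals
\[
\beta\,\bigl(\pi_V(\cdot|\omega)-\nu_\T\bigr)\bigl(H_\T-H_V(\cdot|\omega)\bigr).
\]
The two Hamiltonians differ only in terms at the boundary. By \eqref{mom} and
convexity, the marginal on $V$ of any state $\nu$ thus has relative entropy at most
$C_\beta L^{d-1}$ with respect to $\nu_\T$. So for integrable functions $Y$ of the
variables in $V$,
\begin{equation}\label{transfer}
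\nu(Y)\leq\ln\nu_\T(e^Y)+C_\beta L^{d-1}.
\end{equation}

It follows, as in \cite{HP}, that \eqref{chess} holds in every periodic state
$\nu$. Indeed, let $E$ be the event in \eqref{chess} and $p=e^{-cB|S|}$. Let $Y$ be
$t$ times the number of occurring events among $M$ disjoint translates of $E$ by
periods, with $M$ of order $L^d$. Then $\nu_\T(e^Y)\leq(1+(e^t-1)p)^M$. Letting
$L\to\infty$ gives $t\nu(E)\leq(e^t-1)p$, and we let $t\to0$.

Let $e(\nu)$ be the mean energy per bond. If $\nu,\nu'$ are periodic states at
$\beta<\beta'$, then
\begin{equation}\label{energy}
e(\nu')\leq e(\nu).
\end{equation}
To see this, apply \eqref{transfer} to $\nu$ with $Y=(\beta-\beta')H_\T$ and to
$\nu'$ with $Y=(\beta'-\beta)H_\T$, and add. The partition functions cancel.

\step{5}{Stable labels}
Let $N=\lceil B^{1/(2d)}\rceil$ if $\beta$ is regular, and $N=8$ otherwise. With
$x\in\Z^d$ we associate the \emph{block} $D_x=Nx+[0,N]^d$, which we also call $x$,
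and its enlargement $\hat D_x=Nx+[-N,2N]^d$. The block is \emph{$\alpha$-good} if
all unit cubes of $\hat D_x$ have label $\alpha\in\{0,+,-\}$. Otherwise it is
\emph{non-$\alpha$}. It is \emph{bad} if $\hat D_x$ contains a bad cube. Every
block is good or bad, and adjacent good blocks have the same label. Passing to one
residue class modulo $3$, we get on tori and in periodic states
\begin{equation}\label{blocks}
\nu(\text{all blocks of }S\text{ are bad})\leq
\bigl((3N)^de^{-cB}\bigr)^{|S|/3^d}\leq e^{-cB|S|},
\end{equation}
with a smaller $c$ in the last expression.

So in a periodic state the blocks outside the fills of the bad clusters form an
infinite connected set. They have a common label $\alpha$, and all clusters of
non-$\alpha$ blocks are finite. We say that a configuration with the last property
has \emph{type} $\alpha$, and that a state has type $\alpha$ if almost all its
configurations do. The type is a tail event. Hence every periodic state is a
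mixture of periodic states of types $0,+,-$. Call $\alpha$ \emph{stable} at
$\beta$ if there is a periodic state $\nu_\alpha$ of type $\alpha$. Some label is
always stable, and $+$ is stable if and only if $-$ is. By step (2),
\begin{equation}\label{typical}
\nu_\alpha(x\text{ is non-}\alpha)\leq e^{-cB}\quad\text{for all }x .
\end{equation}
Thus $\nu_\pm$ is contracted and $\pm\nu_\pm(\sigma_s)\geq3/4$. The state $\nu_0$
is expanded. Indeed, $\beta u=o(1)$ when $0$ is stable, and a Gaussian density is
at most $C/R$ at distance $cR$ from its mean. So step (1) gives
$\nu_0(\rho<r_l<\rho+\varepsilon)\leq C\varepsilon/R$.

Clearly $e(\nu_0)\geq-u-AR^2e^{-cB}=-o(R^2)$. In $\nu_\pm$ we have $R_\beta\leq CR$,
and with probability $1-o(1)$ a given bond is strong and its neighbours have length
at most $\rho$. With \eqref{mom} this gives
$e(\nu_\pm)\leq-(a'-\mu)R^2+o(R^2)<e(\nu_0)$, whatever the two temperatures. By
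\eqref{energy}, if $\pm$ are stable at $\beta$, then $0$ is not stable at any
$\beta'>\beta$; compare \cite{BK}. Define
\[
\beta_c=\sup\{\beta:0\text{ is stable}\},\qquad c_1\Theta\leq\beta_cR^2\leq C_1\Theta .
\]
Only $0$ is stable for $\beta<\beta_c$, and only $\pm$ for $\beta>\beta_c$. Average
$\nu_0$ over translations and let $\beta\uparrow\beta_c$; do the same with $\nu_+$
as $\beta\downarrow\beta_c$. We get translation-invariant states at $\beta_c$ in
which $r_l\leq\rho$ has probability $o(1)$ and $1-o(1)$ respectively. So all three
labels are stable at $\beta_c$.

\section{Comparison of two copies}

\step{6}{Inside a good block}
Let $\beta$ be regular. Condition a state on all variables outside the interior of
$\hat D_x$, and on $x$ being $\alpha$-good. Consider the \emph{reference field} in
which an interior length, given the average $y$ of its neighbours, has density on
$I_\alpha$ proportional to
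\begin{equation}\label{ref}
\exp\beta\bigl\{J(r)\mathbf 1_{\alpha\neq0}-\mu(r-R)^2-n\lambda(r-y)^2\bigr\}.
\end{equation}
For $\alpha=\pm$ this is the conditional law of the lengths. For $\alpha=0$ the
conditional law has density at most $2$ with respect to it, because
$\beta uN^d\leq C\Theta^{-1/2}$.

The variance of \eqref{ref} is at most $v=1/(\beta(\mu+2n\lambda))$. For $\alpha=0$,
log-concavity \cite{BL} gives the better bound $1/(2\beta(\mu+n\lambda))$. For
$\alpha=\pm$ the variance is at most $\rho^2/4$, which suffices if
$\beta\rho^2\leq4/(\mu+2n\lambda)$. Under (C), the better bound holds conditionally
on the interval of concavity. The rest of $I_\alpha$ has probability at most
$2e^{-cb}$ by \eqref{J}, so it adds only $2\rho^2e^{-cb}=o(1/\beta)$.

The mean $f(y)$ of \eqref{ref} therefore satisfies $0\leq f'\leq2n\beta\lambda v=\kappa$.
Let $r_\alpha$ be the fixed point of $f$ in the closure of $I_\alpha$. For interior
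bonds the numbers $g_l=\|r_l-r_\alpha\|_{L^2}$ obey $g\leq\sqrt v+\mathcal Pg$. On
the boundary $g\leq2R_\beta$. A bond within distance $2$ of $D_x$ is at least $N$
steps from the boundary, so there $g_l\leq C\sqrt v+2R_\beta\kappa^N$. For these
bonds, under the conditioning above,
\begin{equation}\label{calm}
\beta\,\E(r_l-r_\alpha)^2=o(B/N^d).
\end{equation}
For non-regular $\beta$ only the labels $\pm$ occur. Then \eqref{calm} holds with
$r_\pm=0$, since $N=8$ and $\beta\rho^2=o(B)$.

\step{7}{The Peierls bound in an arbitrary state}
Let $\alpha$ be stable and let $\nu$ be any state. Let $U$ be a finite set of
blocks, $F\subset\partial U$, $\partial U\setminus F\subset T\subset U\setminus F$
and $M\geq2$. Let $E$ be the event that all blocks of $T$ are bad, all blocks
outside $U$ adjacent to $\partial U\setminus F$ are $\alpha$-good, and $q_l\leq M$
in $\hat D_x$ for $x\in F$. Then
\begin{equation}\label{peierls}
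\nu(E)\leq\exp\{-cB|T|+C_\beta M^2|F|\}.
\end{equation}

To prove this, take independent $\omega\sim\nu$ and $\zeta\sim\nu_\alpha$, and
exchange them on $\bigcup_{x\in U}D_x$. Let $W$ be $\beta$ times the resulting
change of the total energy. On $E$, each $\hat D_x$ with $x\in T$ contains a bad
cube of $\omega$. This cube lies in a block of $U$, since the other blocks making
up $\hat D_x$ are $\alpha$-good. After the exchange, $T$ is therefore bad in the
second copy. The DLR equations and \eqref{blocks} give
$\E[\mathbf 1_Ee^{-W}]\leq e^{-cB|T|}$. By Jensen's inequality,
\[
\nu(E)\leq\exp\{-cB|T|+\E[W|E]\}.
\]

Only terms crossing the boundary of the exchanged region contribute to $W$. There
are at most $CN^d$ of them near each $x\in\partial U$. Those near $x\in F$
contribute at most $C_\beta M^2$ in mean, by \eqref{mom}. Any other such term lies
within distance $2$ of a block $y$ that is $\alpha$-good on $E$. Given that $y$ is
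$\alpha$-good, $E$ does not depend on the interior of $\hat D_y$, so \eqref{calm}
holds for $\omega$ conditionally on $E$. It holds for $\zeta$ too, by
\eqref{typical} and \eqref{mom}.

Put $\Delta_l=r_l(\omega)-r_l(\zeta)$. A gradient term contributes
$2\beta\lambda\Delta_l\Delta_{l'}$, whose conditional mean is thus $o(B/N^d)$. If
$y$ is also $\alpha$-good in $\zeta$, a spin term contributes $0$ for $\alpha=\pm$,
and at most $4\beta u=o(1)$ for $\alpha=0$. Otherwise it contributes at most $4Ab$,
and this has probability at most $e^{-cB}$. Hence
$\E[W|E]\leq o(B)|T|+C_\beta M^2|F|$, which proves \eqref{peierls}.

An \emph{$\alpha$-contour} is a set $\gamma=\partial U$, where $U$ is the fill of a
finite cluster of non-$\alpha$ blocks. Its blocks are bad, the outer neighbours of
$U$ are $\alpha$-good, and distinct $\alpha$-contours are disjoint. Apply
\eqref{peierls} with $U=\bigcup U_i$, $T=\bigcup\gamma_i$ and $F=\emptyset$. Given
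disjoint sets $\gamma_i$ are then all $\alpha$-contours with probability at most
$e^{-cB\sum|\gamma_i|}$. Summing over the families that cover a set $S$, we find
that $S$ is covered by $\alpha$-contours with probability at most
\[
e^{-cB|S|/2}\prod_{x\in S}\Bigl(1+\sum_{\gamma\ni x}e^{-cB|\gamma|/2}\Bigr).
\]
So \emph{for stable $\alpha$ the union of the $\alpha$-contours is sparse in every state}.

\step{8}{Cluster swapping}
Let $\beta$ be regular, and let $\omega,\zeta$ be independent samples of any two
states. For a term of $H$, let $p$ be the product of its Boltzmann factors in the
two copies. Let $p_*$ be the minimum of $p$ over all exchanges of some of its
variables between the copies. Independently for all terms, declare the term
\emph{open} with probability $1-p_*/p$. Open terms join their variables into open
clusters. A closed term now has weight $p_*$, which no exchange alters. An open
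term has weight $p-p_*$, which is unchanged when all its variables are exchanged.
So exchanging $\omega$ and $\zeta$ on all open clusters contained in a given finite
set preserves the joint law.

Call $x$ \emph{$\alpha$-leaky} if it is $\alpha$-good in both copies and an open
path, running through the interior of $\hat D_x$, joins $D_x$ to the boundary of
$\hat D_x$. We claim that \emph{the $\alpha$-leaky blocks form a sparse set}. For
blocks in one residue class modulo $3$, no term meets two of the interiors. It is
therefore enough to prove the bound $o(1)$ for one block, with both copies
conditioned as in step (6).

For $\alpha=\pm$ the spin terms are closed. For $\alpha=0$ one of them is open with
probability at most $C\beta uN^d=o(1)$. A gradient term is open with probability
$1-\exp\{-2\beta\lambda(\Delta_l\Delta_{l'})_+\}$, so $\Delta$ has constant sign
along a path of open gradient terms. At the cost of a factor $4$ we may assume
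that the lengths are two independent reference fields $r,r'$.

Consider the event that a bond $l$ of $D_x$ is joined to the boundary by an open
path with $\Delta>0$; the other sign is symmetric. Its conditional probability
increases with $r$ and decreases with $r'$. The reference field is attractive, so
we may take the boundary values of $r$ maximal and those of $r'$ minimal. Every
cluster reaching the boundary then has $\Delta>0$, while the sign of the others is
symmetric under the exchange. So the probability of our event equals
$\E\operatorname{sgn}\Delta_l$. This is at most twice the total variation distance
between the laws of $r_l$ and $r'_l$.

Couple $r\geq r'$. Since $f'\leq\kappa$, we have $\E\Delta\leq\mathcal P\,\E\Delta$
in the interior. Hence $\E\Delta\leq2R_\beta\kappa^N$ on the neighbours of $l$. The
laws \eqref{ref} for $y$ and $y'$ are at total variation distance at most
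$C\beta R_\beta|y-y'|$. So our event has probability at most $CB\kappa^N$. The sum
over the bonds of $D_x$ is at most $CN^dB\kappa^N=o(1)$, as claimed.

\step{9}{One state of each type}
\emph{If $\beta$ is regular and $\alpha$ is stable, then every state $\nu$ of type
$\alpha$, periodic or not, equals $\nu_\alpha$.} Take independent $\omega\sim\nu$
and $\zeta\sim\nu_\alpha$. Let $\mathcal N$ be the union of their $\alpha$-contours
and the $\alpha$-leaky blocks; it is sparse. A block visited by an infinite open
path is $\alpha$-leaky, or non-$\alpha$ in one of the copies. In both cases it lies
in the fill of a cluster of $\mathcal N$. By step (2) the whole path would lie in
one finite fill. So all open clusters are finite. Exchanging those contained in a
large cube shows that $\nu$ and $\nu_\alpha$ agree on local functions.

\section{Proof of the main result}

\step{10}{The influence of the boundary}
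Call a block \emph{correct} if it is good with a stable label, and
\emph{incorrect} otherwise. An incorrect block adjacent to a correct one is bad.
For a cube $\Lambda$ of $L^d$ blocks, let $\Gamma$ consist of $\partial\Lambda$ and
the blocks joined to it by paths of incorrect blocks in $\Lambda$. We show that for
each $\beta$ there is $K$ such that, in every state and for all multiples $L$ of $6K$,
\begin{equation}\label{surface}
\E|\Gamma|\leq C_\beta L^{d-1}.
\end{equation}

Call a bond \emph{wrong} if $r_l\leq\rho$ and $\beta<\beta_c$, or if $r_l>\rho$ and
$\beta>\beta_c$. A good incorrect block has only wrong bonds. Let $Y$ be the number
of wrong bonds of $\T$, and tilt $\nu_\T$ by $e^{hY}$, $0<h\leq1$. Step (1) applies
to the tilted measures. For some $h$, the tilted mean of $Y$ is at most $d|\T|/4$
on all large tori. Otherwise a limit with $h\to0$ would be a translation-invariant
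state with density of wrong bonds at least $1/4$, contrary to \eqref{typical}. By
convexity $\nu_\T(e^{hY})\leq e^{hd|\T|/4}$, so
\begin{equation}\label{ld}
\nu_\T(Y\geq d|\T|/2)\leq e^{-hd|\T|/4}.
\end{equation}

Let $Q$ be a cube of $(3K)^d$ blocks. Call it \emph{wrong} if at least half of its
unit cubes have only wrong bonds. By \eqref{ld} and the chessboard estimate, $k$
given cubes of a tiling of $\T$ are all wrong with probability at most $e^{-chK^dk}$.

Call $Q$ \emph{rough} if $X_Q=\sum_\gamma\side(\gamma)^d\geq K^d$. Here $\gamma$
runs over the clusters of bad blocks in $Q$, and $\side(\gamma)$ is the longest
side of the smallest box containing $\gamma$. With $t=(3K)^{1-d}$ we have
$t\side(\gamma)^d\leq|\gamma|$. Expand the product over clusters and use
\eqref{blocks}. For $k$ disjoint cubes this gives
\[
\nu_\T\bigl(e^{t\sum X_Q}\bigr)\leq
\exp\sum_Q\sum_{\gamma\subset Q}t|\gamma|^de^{|\gamma|-cB|\gamma|}
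\leq e^{o(1)\,tK^dk},
\]
the inner sum being over connected sets. So they are all rough with probability at
most $e^{-cKk}$.

\emph{If an incorrect cluster $U$ of $Q$ joins the central $K$-cube to
$\partial Q$, then $Q$ is wrong or rough.} Suppose that $Q$ is not rough, and let
$U'$ be a component of $Q\setminus U$. The blocks of $U$ adjacent to $U'$ are bad,
and connected by step (2). So they lie in the box of one bad cluster, and this box
has sides less than $K$. Its complement in $Q$ is connected and meets $U$, and
hence does not meet $U'$. Thus the boxes of the bad clusters, of total volume less
than $K^d$, cover $Q\setminus U$ and all bad blocks. All other blocks are good and
incorrect, so $Q$ is wrong.

Tile $\Lambda$ by $K$-cubes, and mark a tile if the concentric $3K$-cube is wrong
or rough. On large tori any $k$ given tiles are all marked with probability at most
$\delta_K^k$, where $\delta_K\to0$ as $K\to\infty$. Let $Y'$ be the number of
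tiles that belong to the two outer layers or are joined to them by marked tiles. By
the last paragraph $|\Gamma|\leq K^dY'$. Fix $K$ large and sum over connected sets
of tiles containing the outer layers. This gives $\nu_\T(e^{Y'})\leq e^{C_\beta L^{d-1}}$,
and \eqref{transfer} yields \eqref{surface}.

We also record the structure of $\Lambda\setminus\Gamma$. For each of its
components $U$, the set $\partial U$ is connected and correct. So it has one stable
label $\alpha$, which we call the label of $U$. Every non-$\alpha$ block of $U$
lies in the fill of an $\alpha$-contour.

\step{11}{The case $\beta\geq\beta_c$}
Step (5) gives the decomposition of periodic states by type, and the stated bounds
on lengths and magnetizations. Let $\beta$ be regular and $\alpha$ stable. The
extremal components of $\nu_\alpha$ have type $\alpha$, so $\nu_\alpha$ is extremal
by step (9). Its translates are extremal and periodic, so each has a definite type.
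This type is $\alpha$ by \eqref{typical}, and hence $\nu_\alpha$ is translation
invariant. Likewise the spin flip preserves $\nu_0$ and interchanges $\nu_\pm$.

Now let $\beta>\beta_c$ be arbitrary, and $\nu$ any state. For a bond $l$ in a
block $x\in\Lambda$, steps (7) and (10) give $\nu(r_l>\rho)\leq\nu(x\in\Gamma)+o(1)$.
By \eqref{surface}, the right side exceeds $1/4$ for at most $C_\beta L^{d-1}$
blocks. This proves the second and third items of the theorem.

\step{12}{The case $\beta<\beta_c$}
By step (9) it remains to show that every state has type $0$. The argument imitates
the density estimate for minimal surfaces. Fix a block, and take it as the origin.
Let $\mathcal I$ be the event that it belongs to an infinite cluster of non-$0$
blocks. On $\mathcal I$, let $\mathcal C_j$ be its non-$0$ cluster within
$\Lambda_j=[-j,j]^d$, and $U_j$ the fill of $\mathcal C_j$. Put
$\gamma_j=\partial U_j$ and $F_j=\gamma_j\cap\partial\Lambda_j$. The set $\gamma_j$
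is connected and $|\gamma_j|\geq j$. The blocks of $\gamma_j\setminus F_j$ are bad,
and their neighbours outside $U_j$ are $0$-good.

With probability tending to one, $q_l\leq\ln L$ in all blocks of $\Lambda_{L+1}$.
Apply \eqref{peierls} with $M=\ln L$. For large $L$, each possible $\gamma_j$ with
$|F_j|\leq|\gamma_j|/\ln^3L$ then has probability at most $e^{-cB|\gamma_j|/2}$.
Sum over $\gamma_j$ and over $j\in[L/2,L]$. Outside an event of probability tending
to zero, we get on $\mathcal I$, for all these $j$,
\[
|\mathcal C_j|-|\mathcal C_{j-1}|\geq|F_j|\geq\frac{|\gamma_j|}{\ln^3L}
\geq\frac{c\,|\mathcal C_j|^{1-1/d}}{\ln^3L}.
\]
The last bound is the isoperimetric inequality. So $|\mathcal C_j|^{1/d}$ grows by
at least $c/\ln^3L$ at each step, and $|\mathcal C_L|\geq cL^d/\ln^{3d}L$. But on
$\mathcal I$ the set $\mathcal C_L$ is contained in the set $\Gamma$ of any cube
containing $\Lambda_L$. By \eqref{surface} and Markov's inequality, $\mathcal I$
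has probability zero. This proves the first item.

\section{Two dimensions}

Let $d=2$, let $\beta$ be regular, and let $\tau$ be a unit translation. For an
extremal state $\nu$ we construct a coupling of $\nu$ and $\tau\nu$ in which, on
average, only $O(L)$ blocks of a square of side $L$ carry a disagreement. Some
concentric square then has $O(1)$ disagreements on its boundary, and this forces
$\nu=\tau\nu$.

\step{13}{Fills close to $\Gamma$}
Let $\Lambda$ and $\Gamma$ be as in step (10), with $\Lambda$ centred near the
origin. Let $\mathcal N$ be a sparse set, which may depend on $\Gamma$ in any way.
Let $\Phi$ be the union of those fills of clusters of $\mathcal N$ that come within
distance $3$ of $\Gamma$. Then
\begin{equation}\label{fills}
\E|\Phi|\leq C\,\E|\Gamma| .
\end{equation}
This is a bound of greedy lattice animal type \cite{CGGK}. A cluster of size $k$
has a fill of size at most $k^2$. The clusters with $2^k>L$ contribute at most
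$\sum_{k>\log_2L}C(L+k)^2k^2(C\delta)^k\leq C$.

For $2^k\leq L$, tile the plane by squares of side $2^{k+2}$. Let $X_Q$ be the
number of clusters of size $k$ whose lexicographically first block lies in the
tile $Q$. For any set $S$ of tiles,
\[
\E\exp\sum_{Q\in S}X_Q\leq\exp\{2|S|4^{k+2}(C\delta)^k\}\leq e^{|S|}.
\]
The relevant clusters lie in the tiles that meet $\Gamma$ or are adjacent to such
a tile. These tiles form a connected set, which contains the tile of a fixed corner
of $\Lambda$. There are at most $C2^{-k}|\Gamma|$ of them, because $\Gamma$ is
connected and $|\Gamma|\geq L$. By \eqref{animal}, the mean number of relevant
clusters of size $k$ is at most $C2^{-k}\E|\Gamma|$. Multiplying by $k^2$ and
summing gives \eqref{fills}.

\step{14}{The coupling}
Take independent $\omega\sim\nu$ and $\zeta^\alpha\sim\nu_\alpha$, for all stable
$\alpha$. Construct $\Gamma$ from $\omega$. Reveal $\omega$ outside $\Lambda$ and
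in all blocks within distance $2$ of $\Gamma$. These data determine $\Gamma$ and
the labels of the components of $\Lambda\setminus\Gamma$. Let $V_\alpha$ be the set
of unrevealed variables in the components of label $\alpha$. No term meets two of
the sets $V_\alpha$. So, given the revealed data, the restrictions of $\omega$ to
them are independent and have the Gibbs distributions.

For each $\alpha$, sample the open terms of the pair $(\omega,\zeta^\alpha)$, and
exchange the two copies on the open clusters contained in $V_\alpha$. By step (8)
this turns $\omega$ into a configuration $\xi$ that again has law $\nu$. Repeat the
construction with the same $\omega$ and with $\tau^{-1}\zeta^\alpha$, which also
has law $\nu_\alpha$. Call the result $\hat\xi$, and put $\xi'=\tau\hat\xi$. Then
$\xi'$ has law $\tau\nu$.

Let $\mathcal N$ be the union, over stable $\alpha$, of the $\alpha$-contours of
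$\omega$, $\zeta^\alpha$ and $\tau^{-1}\zeta^\alpha$, and of the $\alpha$-leaky
blocks of the two pairs. It is sparse. Suppose that a variable of $V_\alpha$, at
block distance more than $5$ from $\Gamma$, is not exchanged in one of the two
constructions. Then an open path leads from it, within its component, to a block at
distance at most $3$ from $\Gamma$. Each block on this path is $\alpha$-leaky, or
non-$\alpha$ in one of the two copies. So it lies in the fill of a cluster of
$\mathcal N$. By step (2) the whole path lies in one fill, and hence in $\Phi$.

Let $S$ be the $10$-neighbourhood of $\Gamma\cup\Phi$. It is connected, and
$\E|S|\leq C_\beta L$ by \eqref{surface} and \eqref{fills}. If
$x\in\Lambda\setminus S$ lies in a component of label $\alpha$, we have shown that
$\xi=\zeta^\alpha=\xi'$ on $\hat D_x$.

\step{15}{Bounded relative entropy}
Put
\[
Z_x=\sum_{l\subset\hat D_x}\bigl(1+\bar q_l(\xi)^2+\bar q_l(\xi')^2\bigr).
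\]
By \eqref{mom} and the Cauchy--Schwarz inequality, \eqref{animal} applies to
$cZ_x$. Hence $\E\sum_{x\in S}Z_x\leq C_\beta L$. So there is a non-random
$j\in[L/8,L/4]$ with
\[
\E\sum_{x\in S\cap\partial\Lambda_j}Z_x\leq C_\beta .
\]
Let $V$ be the set of variables in the blocks of $\Lambda_j$. The Hamiltonians
$H_V(\cdot|\xi)$ and $H_V(\cdot|\xi')$ differ only in terms lying in $\hat D_x$
with $x\in S\cap\partial\Lambda_j$. Up to a constant, their difference is a sum of
bounded spin terms and of expressions $2\lambda(r_l(\xi)-r_l(\xi'))\,r_{l'}$ with
$l\notin V$, $l'\in V$. Bound the relative entropy by its symmetrized version, as
in step (4), and use the second bound in \eqref{mom}:
\[
\mathcal H\bigl(\pi_V(\cdot|\xi)\,\big|\,\pi_V(\cdot|\xi')\bigr)\leq
C_\beta\sum_{x\in S\cap\partial\Lambda_j}Z_x .
\]
By joint convexity, the marginals of $\nu$ and $\tau\nu$ on $V$ have relative
entropy at most $C_\beta$. Letting $L\to\infty$ gives
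$\mathcal H(\nu|\tau\nu)<\infty$, so $\nu\ll\tau\nu$.

Distinct extremal Gibbs states are mutually singular, and every Gibbs state is a
mixture of extremal ones \cite[Ch.~7]{G}. The first fact gives $\nu=\tau\nu$. Since
temperedness is a tail event, the second extends this to all tempered states. The
theorem is proved. $\blacksquare$

\section{Necessity of two assumptions}\label{last}

Without temperedness the second conjecture is false, since there is an expanded
Gibbs state at every temperature. Let $\kappa_0=n\lambda/(\mu+n\lambda)$, and choose
$k$ with $\kappa_0\cosh^2(k/2)=1$. Put $f_l=t\cosh k(x_1+\dots+x_d)$, where $x$ is
the midpoint of $l$. Then $f_l\geq t$ and $f_l=\frac{\kappa_0}n\sum_{l'\sim l}f_{l'}$.
Impose the boundary condition $r=R+f$. By step (1), the numbers
$g_l=\|r_l-R-f_l\|_{L^2}$ satisfy
$g_l\leq CR_\beta+\frac{\kappa_0}n\sum_{l'\sim l}g_{l'}$. So they are at most
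$CR_\beta/(1-\kappa_0)$, uniformly in $t$ and the volume. Any limit point is a
Gibbs state, and it is expanded if $t$ is large.

For $\lambda=0$ the absence of a striction transition was suspected in \cite{SZ}.
It follows from known results. The lengths are then independent given the spins,
and integrating them out leaves a nearest-neighbour Ising ferromagnet. The law of
$r_l$ is determined by $\nu(\sigma_l)$. All translation-invariant Ising states on
$\Z^d$ are mixtures of the plus and minus states \cite{Ra}, so they give the same
value of $\nu(\sigma_l)$. Hence translation-invariant contracted and expanded
states never coexist.

\end{document}
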